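\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}

\title{\Large\bf Representations of the super-Yangian of type $B(n,m)$\\ via fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification of finite-dimensional irreducible
representations of the Yangian of $\osp_{2n+1|2m}$, for all $m$ and $n$.
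Necessity and sufficiency both come from one criterion: a highest weight module is
finite-dimensional exactly when the fused generator matrices have denominators
of bounded degree. The argument works directly with the $RTT$-relation. It needs no
embedding theorem, no change of parity sequence and no classification in low rank.
\end{abstract}

\section{Introduction}

This paper concerns the finite-dimensional irreducible representations of the extended Yangian
$\X(\osp_{2n+1|2m})$, $m,n\geqslant1$, of Arnaudon {\it et al.}~\cite{aacfr}.
Up to parity, they are found among the irreducible highest weight modules $L(\la(u))$, where
\[
\la(u)=\big(\la_1(u),\dots,\la_{m+n+1}(u)\big),\qquad \la_i(u)\in1+u^{-1}\CC[[u^{-1}]].
\]
The problem is to decide which of these modules are finite-dimensional.

If the ratios of the components of $\la(u)$ are rational functions, put
$\la_m^{[0]}(u)=\la_m(u)$ and
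\begin{equation}\label{odd}
\la_m^{[l]}(u)=\la_m^{[l-1]}(u)\,\frac{A_l(u+1)}{A_l(u)},\qquad l=1,\dots,n,
\end{equation}
where $A_l(u)$ is the monic numerator of $\la_m^{[l-1]}(u)/\la_{m+l}(u)$ in lowest terms.
These are the series obtained in \cite{mr} by the odd reflections of \cite{m:or}.

\begin{thm}\label{thm:main}
The module $L(\la(u))$ is finite-dimensional if and only if $\la_m(u)/\la_{m+1}(u)$ is
rational and there are monic polynomials $P_1(u),\dots,P_{m+n}(u)$ such that
\begin{align}
\frac{\la_{i+1}(u)}{\la_i(u)}&=\frac{P_i(u+1)}{P_i(u)},&&1\leqslant i<m,\label{c1}\\
\frac{\la_j(u)}{\la_{j+1}(u)}&=\frac{P_j(u+1)}{P_j(u)},&&m<j<m+n,\label{c2}\\
\frac{\la_{m+n}(u)}{\la_{m+n+1}(u)}&=\frac{P_{m+n}(u+1/2)}{P_{m+n}(u)},\label{c3}\\
\frac{\la_{m+n+1}(u)}{\la_m^{[n]}(u)}&=\frac{P_m(u+1)}{P_m(u)}.\label{c4}
\end{align}
\end{thm}

Molev and Ragoucy \cite[Thms~1.1 and 1.3]{mr} proved the necessity of these conditions
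for all $n$ and their sufficiency for $n=1$. They conjectured sufficiency in general, and
Huang and Lu \cite{hl} have proved it, along with its analogue in type $D$.
The proof of necessity in \cite{mr} rests on an embedding theorem \cite{m:dt}, on odd reflections
of modules, and on the classifications for $\mathfrak{gl}_{n|m}$,
$\mathfrak{o}_{2n+1}$ and $\osp_{1|2}$ \cite{z,amr,m:ro}.
The proof of sufficiency in \cite{hl} again reduces to smaller algebras by embeddings and odd
reflections. It also uses the Gauss and triangular decompositions, the irreducibility of cyclic
spans, and the finite-dimensionality of local Weyl modules over current superalgebras.

We prove both directions of Theorem~\ref{thm:main} without any of these results.
We take from the literature only the basic properties of the algebra recalled in
Sec.~\ref{sec:def} and the existence of the modules $L(\la(u))$, which the statement presupposes.

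To state our criterion, set $i'=2n+2m+2-i$ and $o=m+n+1$. The highest weight
determines further series $\la_{o+1}(u),\dots,\la_{1'}(u)$; see Lemma~\ref{lem:cons}.
Split the indices into two sets,
\[
B_{+1}=\{1,\dots,m\}\cup\{o\}\cup\{m',\dots,1'\},\qquad
B_{-1}=\{1,\dots,1'\}\setminus B_{+1}.
\]
For $\si=\pm1$, a {\em $\si$-word} is a word $I=i_1\dots i_k$ with
$i_1\geqslant\dots\geqslant i_k$ in which only letters from $B_\si$ may be repeated. Put
\begin{equation}\label{laI}
\la_I(u)=\la_{i_1}(u)\,\la_{i_2}(u+\si)\cdots\la_{i_k}\big(u+(k-1)\si\big).
\end{equation}
Call $\la(u)$ {\em bounded} if there is a number $d$ with the following property: for each $\si$ and
each $k$, some nonzero series $g(u)\in\CC((u^{-1}))$ of degree at most $d$ makes
$g(u)\la_I(u)$ a polynomial for all $\si$-words $I$ of length $k$.

\begin{thm}\label{thm:crit}
The module $L(\la(u))$ is finite-dimensional if and only if $\la(u)$ is bounded.
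\end{thm}

The mechanism is as follows. The series \eqref{laI} are the eigenvalues of a fused generator matrix
evaluated on the highest vector. If $g(u)$ clears their denominators, then it clears the
denominators of this matrix on the whole module. Among the entries of the matrix are the products
\[
t_{qp}(u)\,t_{qp}(u+\si)\cdots t_{qp}\big(u+(k-1)\si\big)=u^{-k}\big(t_{qp}^{(1)}\big)^k+\cdots,
\qquad q\ne p.
\]
So for $k>d$ the $k$-th power of the root vector $t^{(1)}_{qp}$ must vanish.
Theorem~\ref{thm:crit} is proved in Sec.~\ref{sec:fus}. The passage to
Theorem~\ref{thm:main} in Sec.~\ref{sec:class} is a calculation with rational functions.

Several of the tools are adapted from earlier work. Fusion goes back to
Kulish, Reshetikhin and Sklyanin \cite{krs}, and tableaux of the above kind appear in
Tsuboi's analytic Bethe ansatz \cite{ts}. The relation between the poles of an $R$-matrix and
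its extreme diagonal entries, and its use to truncate modules, belong to the circle of ideas
of \cite{fh,gw,hz}; Lemma~\ref{lem:corner} is an elementary version.
The basis in Lemma~\ref{lem:diag} is akin to the factorizing twists of \cite{ms}.
Lemma~\ref{lem:cyc} is a cyclicity statement of the type found in \cite{ak}, proved by the residue
device of \cite{mt}. The rationality argument is Tarasov's \cite{t}.
Deducing finite-dimensionality from the nilpotency of even root vectors is standard, and is
also the plan of \cite{hl}.

\section{Definitions and preliminaries}\label{sec:def}

The indices $1,\dots,m,m',\dots,1'$ are odd and the others are even. Write $\bar\imath$ for the
parity of $i$ and set $s_i=(-1)^{\bar\imath}$. Let $V=\CC^{2n+1|2m}$ have the basis $e_1,\dots,e_{1'}$.
All tensor products obey the sign rule. Put $f_i=e_i\ot e_{i'}$ for $i<m'$ and
$f_i=-e_i\ot e_{i'}$ for $i\geqslant m'$, and let $\omega=\sum_if_i$.
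The super-permutation $P$ of $V\ot V$ satisfies $Pf_i=f_{i'}$.
The operator $Q$ is given by $Qf_i=s_i\,\omega$ and $Q(e_i\ot e_j)=0$ for $j\ne i'$.
The $R$-matrix
\[
R(u)=1-\frac Pu+\frac Q{u-\ka},\qquad\ka=n-m-1/2,
\]
solves the Yang--Baxter equation. The superalgebra $\X=\X(\osp_{2n+1|2m})$ is generated by the
coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r}$, of parity
$\bar\imath+\bar\jmath$, subject to
\begin{equation}\label{RTT}
R(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u-v),
\end{equation}
where $T(u)=\sum e_{ij}\ot t_{ij}(u)(-1)^{\bar\imath\bar\jmath+\bar\jmath}$; see \cite{aacfr}.
It has the coproduct $t_{ij}(u)\mapsto\sum_lt_{il}(u)\ot t_{lj}(u)$ and the
shift automorphisms $T(u)\mapsto T(u+c)$.

We use two standard consequences of \eqref{RTT}. First, if $t_{ij}^{(r)}$ is given degree $r$,
then two generators supercommute modulo monomials of smaller total degree.
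Second, the elements $F_{ij}=s_i\big(t_{ij}^{(1)}-\delta_{ij}t_{oo}^{(1)}\big)$ satisfy the relations of
the usual generators of $\osp_{2n+1|2m}$, and $t_{ij}^{(r)}$ has weight $\ve_i-\ve_j$.
Here $\ve_1,\dots,\ve_{m+n}$ is the basis dual to $F_{11},\dots,F_{m+n,m+n}$, while $\ve_{i'}=-\ve_i$ and $\ve_o=0$.

For a word $I=i_1\dots i_k$ put $e_I=e_{i_1}\ot\dots\ot e_{i_k}$ and call
$\ve_{i_1}+\dots+\ve_{i_k}$ its {\em content}. The $R$-matrix preserves contents.
We write $p^k$ for the word $p\dots p$ of length $k$.
Words of equal length are ordered lexicographically, and the {\em leading word} of a nonzero tensor
is the largest word occurring in it.

\begin{lem}\label{lem:ker}
The operator $R(c)$ is invertible for integers $c$ with $|c|\geqslant2$. For $\si=\pm1$ the
leading words of vectors in $\ker R(\si)$ are the words $ij$ with $i>j$ and the words $ii$ with $i\notin B_\si$.
\end{lem}

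\begin{proof}
Since $Q\omega=(2\ka+2)\,\omega\ne0$, we have $V\ot V=\Lambda\oplus S\oplus\CC\omega$, where
$\Lambda=\ker(P+1)$ and $S=\ker(P-1)\cap\ker Q$. On these summands $R(c)$ acts by
\[
1+\frac1c,\qquad1-\frac1c,\qquad\frac{(c+1)(c+\ka)}{c\,(c-\ka)}.
\]
As $\ka\notin\ZZ$, the first claim follows, and $\ker R(1)=S$, $\ker R(-1)=\Lambda\oplus\CC\omega$.

The space $S$ has a basis formed by the $e_i\ot e_j\pm e_j\ot e_i$ with $i>j\ne i'$, the
$f_{i'}+f_i-2s_if_o$ with $i<o$, and the $e_i\ot e_i$ with $i\in B_{-1}$.
The space $\Lambda\oplus\CC\omega$ has a basis formed by the $e_i\ot e_j\mp e_j\ot e_i$ with $i>j$, the
$e_i\ot e_i$ with odd $i$, and $f_o+2(f_1+\dots+f_{o-1})$. In each basis the leading words are
distinct and are those listed.
\end{proof}

\section{Highest weight representations}

A highest weight representation is generated by a nonzero even vector $\xi$ such that
$t_{ij}(u)\,\xi=0$ for $i<j$ and $t_{ii}(u)\,\xi=\la_i(u)\,\xi$ for $i=1,\dots,1'$.
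Each tuple $\la(u)=(\la_1(u),\dots,\la_o(u))$ belongs to a unique irreducible one, $L=L(\la(u))$.
This is the usual consequence of the Poincar\'e--Birkhoff--Witt theorem; see \cite[Sec.~3]{mr} and \cite{ft}.

Reordering monomials shows that a highest weight representation is spanned by the vectors obtained from $\xi$ by
applying generators $t_{ij}^{(r)}$ with $i>j$. It is thus a sum of weight spaces, the highest being $\CC\xi$.
For $y\in\X$ let $\phi(y)=\phi_\la(y)$ be the coefficient of $\xi$ in $y\,\xi$.
This functional depends only on $\la(u)$, vanishes on elements of nonzero weight, and satisfies
\begin{equation}\label{phi}
\phi\big(t_{ji}(u)\,y\big)=\phi\big(y\,t_{ij}(u)\big)=\delta_{ij}\,\la_i(u)\,\phi(y)
\qquad\text{for}\quad i\leqslant j.
\end{equation}

Say that a series $x(u)\in\X((u^{-1}))$ is {\em polynomial on $L$} if its coefficients at negative
powers of $u$ annihilate $L$. Since $L$ is irreducible, this is equivalent to
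\begin{equation}\label{test}
\phi\big(y_1\,x(u)\,y_2\big)\in\CC[u]\qquad\text{for all monomials }y_1,y_2.
\end{equation}
If $\dim L<\infty$, then it suffices to test \eqref{test} for $\deg y_1y_2\leqslant D$, where $D$ depends only on $L$.

Put $r_i(u)=\la_{i+1}(u)/\la_i(u)$ for $i<1'$, and $\ka_j=\ka-s_1-\dots-s_j\in\frac12+\ZZ$.
The next relations are known \cite[Prop.~3.1]{mr}; we give a direct proof.

\begin{lem}\label{lem:cons}
We have $r_{(j+1)'}(u)=r_j(u+\ka_j)$ for $j<o$.
\end{lem}

\begin{proof}
Let $[h_{ij}]$ and $[\tilde h_{ij}]$ be the matrices of $\phi(T_1(u)T_2(v))$ and $\phi(T_2(v)T_1(u))$
on the span of the $f_i$. By \eqref{phi} they are upper and lower triangular, respectively, and
$h_{ii}=\tilde h_{ii}=\la_i(u)\la_{i'}(v)$. Apply $\phi$ to \eqref{RTT} and take the $(i,j)$ entry with
$i\leqslant j\leqslant o$. The terms with $P$ vanish, or cancel if $i=j=o$, and we get
\[
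(u-v-\ka)(h_{ij}-\tilde h_{ij})=s_j(\beta_i-\alpha_j),\qquad
\alpha_j=s_j\sum_ls_lh_{lj},\quad\beta_i=\sum_l\tilde h_{il}.
\]
Hence $\beta_i=\alpha_i$, and $(u-v-\ka)\,s_jh_{ij}=\alpha_i-\alpha_j$ for $i<j\leqslant o$.
Fix $j<o$ and put $\gamma=s_{j+1}h_{j,j+1}$. Then $s_{j+1}h_{i,j+1}-s_jh_{ij}=\gamma$ for all $i<j$, so that
\[
(u-v-\ka)\,\gamma=\alpha_j-\alpha_{j+1}=h_{jj}-h_{j+1,j+1}-(s_1+\dots+s_j)\,\gamma.
\]
Setting $u=v+\ka_j$ gives $h_{jj}=h_{j+1,j+1}$, which is the claim.
\end{proof}

For a tuple $z=(z_1,\dots,z_k)$ of distinct integers set
\[
\Tc=T_1(u+z_1)\cdots T_k(u+z_k),\qquad G_\la=\phi_\la(\Tc)\in\End V^{\ot k}[[u^{-1}]].
\]
The $(I,J)$ entry of $\Tc$ is $\pm\,t_{i_1j_1}(u+z_1)\cdots t_{i_kj_k}(u+z_k)$, with the plus sign if $I=J$.

\begin{lem}\label{lem:diag}
There is a basis $w_I$ of $V^{\ot k}$, independent of $\la(u)$ and $u$, such that $w_I$ has the
leading word $I$ and the same content as $e_I$, and
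\[
G_\la\,w_I=\la_{i_1}(u+z_1)\cdots\la_{i_k}(u+z_k)\,w_I.
\]
For a suitable highest weight these eigenvalues are pairwise distinct.
\end{lem}

\begin{proof}
The operator $G_\la$ preserves contents. By \eqref{phi}, its $(I,J)$ entry is zero for $I>J$, and its
diagonal entries are the stated products. The tensor product of highest vectors of weights $\la(u)$ and $\mu(u)$
is a highest vector whose weight is their componentwise product. So the coproduct formula gives
$G_\la G_\mu=G_{\la\mu}=G_\mu G_\la$.

Choose distinct numbers $c_1,\dots,c_{o-1}$ in the interval $(0,1/2)$. Define $\mu(u)$ by $\mu_1(u)=1$ and
$\mu_{j+1}(u)/\mu_j(u)=u/(u+c_j)$. By Lemma~\ref{lem:cons}, the $(I,I)$ entry of $G_\mu$ has its zeros in
$\frac12\ZZ$, and its poles are the points
\[
-z_a-c_j\quad\text{with}\quad i_a>j,\qquad\text{and}\qquad
-z_a-c_j-\ka_j\quad\text{with}\quad i_a\geqslant j'.
\]
These poles determine $I$. Thus $G_\mu$ has distinct eigenvalues, and over $\CC((u^{-1}))$ it has a unique
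eigenbasis of the form $w_I(u)=e_I+{}$smaller words. Every $G_\la$ commutes with $G_\mu$ and so is
diagonal in this basis. This applies to $G_\mu(u+1)$, which corresponds to the highest weight $\mu(u+1)$.
By uniqueness $w_I(u+1)=w_I(u)$, so $w_I(u)$ is constant.
\end{proof}

\section{Fusion and the finite-dimensionality criterion}\label{sec:fus}

By the Yang--Baxter equation, the assignment
\[
T_0(v)\mapsto\dot T_0(v)=R_{0k}(v-z_k)\cdots R_{01}(v-z_1)
\]
makes $V^{\ot k}$ into an $\X$-module $V(z)$; here $0$ labels an extra copy of $V$.
We write $\dot x$ for the operator representing $x\in\X$. The operator $\dot t_{ij}^{(r)}$ adds
$\ve_j-\ve_i$ to the content.

We regard both $\dot x$ and $x$ as elements of $\End V^{\ot k}\ot\X$, and apply $\phi$ to the second factor.
Fix an index $p<o$ and let $\psi$ be the functional on the first factor which takes the $(p^k,p^k)$ entry. Put
\[
G=\phi(\Tc),\qquad H=\psi(\Tc)=t_{pp}(u+z_1)\cdots t_{pp}(u+z_k).
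\]
The following lemma is the key step. Its two parts give the two directions of Theorem~\ref{thm:crit}.

\begin{lem}\label{lem:corner}
For any monomials $y_1,y_2$ in the generators,
\begin{itemize}
\item[(i)] $\phi(y_1\Tc y_2)$ is a $\CC[u]$-linear combination of the $\dot x_1\,G\,\dot x_2$,
\item[(ii)] $\psi(\dot y_1\Tc\dot y_2)$ is a $\CC[u]$-linear combination of the $x_1H\,x_2$,
\end{itemize}
where $x_1,x_2$ run over the monomials with $\deg x_1x_2\leqslant\deg y_1y_2$.
\end{lem}

\begin{proof}
Repeated use of \eqref{RTT} gives
\[
\dot T_0(v-u)\,T_0(v)\,\Tc=\Tc\,T_0(v)\,\dot T_0(v-u).
\]
Expand in powers of $v^{-1}$ and take the coefficient of $v^{-r}$ in the $(i,j)$ entry for the copy $0$.
We find that for $x=t_{ij}^{(r)}$ the commutator $[\dot x+x,\Tc]$ is a $\CC[u]$-linear combination of terms
\begin{equation}\label{err}
\dot x_1x_2\,\Tc\quad\text{and}\quad\Tc\,\dot x_1x_2,\qquad\text{with}\quad
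\deg x_1<r,\quad\deg x_2<r,\quad\deg x_1x_2\leqslant r.
\end{equation}

We prove (i) by induction on $\deg y_1y_2$, the case of degree $0$ being trivial.
Pick a generator $x=t^{(r)}_{ij}$ occurring in $y_1$ or $y_2$. Move it to the left end of $y_1\Tc y_2$ if
$i\geqslant j$, and to the right end otherwise. There it becomes a scalar by \eqref{phi}.
Passing another generator produces a sign and terms of smaller degree. Passing $\Tc$ produces
$[\dot x,\Tc]$ and the terms \eqref{err}. In each of these the degree in the undotted generators has
dropped, by no less than the degree of the new dotted factor. Dotted factors supercommute with
undotted ones and can be taken outside $\phi$. So the induction hypothesis applies to all terms.

The conditions in \eqref{err} are symmetric, so the same proof gives (ii) once we have an analogue of
\eqref{phi} for $\psi$. The word $p^k$ is the only one whose content has $\ve_p$-coordinate at least $k$.
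Hence $\dot t_{ii}^{(r)}$ acts on $e_{p^k}$ by a scalar. For $i\ne j$, the two elements
$k\ve_p\pm(\ve_j-\ve_i)$ cannot both be contents, so $\dot t_{ij}^{(r)}$ kills either $e_{p^k}$ or the
dual basis covector $e_{p^k}^*$. Thus each dotted generator becomes a scalar at one of the two ends.
\end{proof}

From now on $z=(0,\si,\dots,(k-1)\si)$ with $\si=\pm1$, so that the eigenvalues in Lemma~\ref{lem:diag}
are the series $\la_I(u)$ of \eqref{laI}. Let $\bar z$ be the reversed tuple, and let $W$ be the span of the vectors
$w_I\in V(z)$ over all $\si$-words $I$. By the description of contents, $W$ contains $e_{p^k}$ for every
$p\in B_\si$ other than $o$.

\begin{lem}\label{lem:fus}
The subspace $W$ is the image of a module homomorphism $V(\bar z)\to V(z)$.
\end{lem}

\begin{proof}
Consider any tuple of distinct integers with entries $c,c'$ in positions $a,a+1$. The operator
$P_{a,a+1}R_{a,a+1}(c-c')$ is a homomorphism from its module to that of the tuple with $c$ and $c'$ exchanged,
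by the Yang--Baxter equation. By \eqref{RTT} it also intertwines the two matrices $\Tc$.
So by Lemma~\ref{lem:diag} it sends each $w_I$ to a multiple of the basis vector whose word has
$i_a$ and $i_{a+1}$ exchanged. In particular, its kernel is spanned by some of the $w_I$. Comparing leading
words, we see that $w_I$ is killed exactly when $i_ai_{a+1}$ is the leading word of a vector in $\ker R(c-c')$.

Now compose $k(k-1)/2$ such operators to turn $\bar z$ into $z$. Each pair of parameters is exchanged once,
and the letters travel with their parameters. So the basis vector of $V(\bar z)$ with the word $i_k\dots i_1$ goes
to a multiple of $w_{i_1\dots i_k}$. By Lemma~\ref{lem:ker}, it can only be killed when some
$z_{a+1}$ is exchanged with $z_a$. This happens exactly when $i_{a+1}>i_a$ or $i_{a+1}=i_a\notin B_\si$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}: sufficiency}

Let $\la(u)$ be bounded, and take $g(u)$ for given $\si$ and $k$. The restriction of $g(u)\,G$ to $W$ is
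polynomial in $u$, and $W$ is a submodule. By Lemma~\ref{lem:corner}(i) and \eqref{test}, if $e_J\in W$ then
the $(I,J)$ entry of $g(u)\,\Tc$ is polynomial on $L$ for every word $I$.

For $k=1$ we have $W=V$, so all the $g(u)\,t_{ij}(u)$ are polynomial on $L$. The generators therefore span a
finite-dimensional space of operators on $L$. Since $L$ is obtained from $\xi$ by applying the $t_{ij}^{(r)}$ with $i>j$,
its weight spaces are finite-dimensional.

Next take $k>d$ and indices $p\ne o$ and $q\ne p$. Choose $\si$ with $p\in B_\si$. The series
\[
g(u)\,t_{qp}(u)\,t_{qp}(u+\si)\cdots t_{qp}\big(u+(k-1)\si\big)
\]
is polynomial on $L$ and involves only negative powers of $u$. Its top coefficient shows that $F_{qp}^{\,k}=0$ on $L$.
For each $p<o$, a nonzero multiple of $F_{pp}$ is the Cartan element of a copy of $\mathfrak{sl}_2$.
Its root vectors are $F_{pp'},F_{p'p}$ if $p$ is odd, and $F_{op'},F_{op}$ if $p$ is even.
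As their $k$-th powers vanish, the eigenvalues of the Cartan element are integers of absolute value less than $k$.
Hence $L$ has finitely many weights, and $\dim L<\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:crit}: necessity}

Let $p$ be the smallest element of $B_\si$; thus $p=1$ or $p=m+1$.

\begin{lem}\label{lem:cyc}
Every vector of $W$ has the form $\dot y\,e_{p^k}$, and every covector on $V(z)$ has the form
$e^*_{p^k}\,\dot y$, with $y\in\X$.
\end{lem}

\begin{proof}
For the first claim it is enough, by Lemma~\ref{lem:fus}, to show that the submodule $M\subset V(\bar z)$
generated by $e_{p^k}$ is the whole space. The residue of $\dot T_0(v)$ at $v=\bar z_1$ is
\[
-R_{0k}\big((k-1)\si\big)\cdots R_{02}(\si)\,P_{01},
\]
and it preserves $V\ot M$. As $s_p=-\si$, the operator $R(a\si)$ multiplies $e_p\ot e_p$ by $(a+1)/a$.
So the residue sends $e_j\ot e_{p^k}$ to $\pm\,k\,e_p\ot e_j\ot e_{p^{k-1}}$, whence $V\ot e_{p^{k-1}}\subset M$.

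Let $M'$ be the largest subspace of $V^{\ot(k-1)}$ with $V\ot M'\subset M$.
The operator $\dot T_0(v)\,R_{01}(v-\bar z_1)^{-1}$ maps $V\ot V\ot M'$ into $V\ot M$.
This means that $M'$ is a submodule of $V(\bar z_2,\dots,\bar z_k)$. It contains $e_{p^{k-1}}$, so it is the
whole space by induction on $k$.

The second claim is proved in the same way for the right action on covectors, now splitting off the last factor.
The relevant residue, at $v=z_k$, is $-P_{0k}\,R_{0,k-1}(\si)\cdots R_{01}((k-1)\si)$.
\end{proof}

Suppose that $\dim L<\infty$. We first show that each $r_i(u)$ is rational. Since $i+1\ne i'$, an entry of
\eqref{RTT} not involving $Q$ gives
\[
\phi\big(t_{i,i+1}(u)\,t_{i+1,i}(v)\big)=\pm\,\frac{\la_{i+1}(u)\la_i(v)-\la_{i+1}(v)\la_i(u)}{u-v}.
\]
The coefficient of $v^{-r}$ on the right is $\pm(\alpha_r(u)\la_{i+1}(u)-\beta_r(u)\la_i(u))$, with monic
polynomials $\alpha_r,\beta_r$ of degree $r-1$. A linear dependence among the vectors $t_{i+1,i}^{(r)}\,\xi$
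therefore shows that $r_i(u)$ is rational.

Let $\delta(u)$ be a common denominator of the ratios $\la_i(u)/\la_p(u)$. For $N\geqslant 0$ put
\begin{equation}\label{gN}
g_N(u)=\la_{p^k}(u)^{-1}\prod_a\delta(u+z_a),
\end{equation}
where $a$ runs over the positions which are among the first $N$ or the last $N$. The degree of $g_N(u)$ is at most
$2N\deg\delta$, whatever $k$ is. Clearly $g_N(u)\la_I(u)$ is a polynomial for any word $I$ which agrees with $p^k$
outside these positions.

Take $D$ as specified after \eqref{test}, and let $\deg y_1y_2\leqslant D$. By Lemma~\ref{lem:corner}(i), the series
$\phi(y_1Hy_2)$ is a $\CC[u]$-linear combination of the $\psi(\dot x_1G\,\dot x_2)$ with $\deg x_2\leqslant D$.
The vector $\dot x_2\,e_{p^k}$ lies in $W$, and its content has $\ve_p$-coordinate at least $k-2D$.
It therefore involves only those $w_I$ for which $I$ is a $\si$-word with at most $2D$ letters different from $p$.
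Since $I$ is monotone, these letters are among its first $2D$ or last $2D$. It follows that $g_{2D}(u)\,H$ is polynomial on $L$.

Now let $I$ be any $\si$-word of length $k$. By Lemma~\ref{lem:cyc} we can write
\[
\la_I(u)=\psi(\dot y_1G\,\dot y_2)=\phi\big(\psi(\dot y_1\Tc\dot y_2)\big)
\]
with $y_1,y_2\in\X$. By Lemma~\ref{lem:corner}(ii), this is a $\CC[u]$-linear combination of series $\phi(x_1Hx_2)$.
Hence $g_{2D}(u)\la_I(u)$ is a polynomial, and $\la(u)$ is bounded.\qed

\section{Classification theorem}\label{sec:class}

It remains to express boundedness in terms of Drinfeld polynomials. We use the notation \eqref{laI} for arbitrary words.
A {\em link} of sign $\si$ is a strictly decreasing word $jCi$, where $j>i$ are consecutive elements of $B_\si$
and the word $C$ may be empty. We identify $C$ with its set of letters. The {\em ratio} of the link is
\begin{equation}\label{ratio}
\rho(u)=\frac{\la_{jC}(u)}{\la_{Ci}(u)}=\prod_{t=i}^{j-1}r_t\big(u+\si\,\#\{c\in C\mid c>t\}\big).
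\end{equation}
Call the link {\em good} if $\rho(u)=Z(u+\si)/Z(u)$ for a monic polynomial $Z(u)$.
Moving $C$ one step at a time, we get
\begin{equation}\label{move}
\la_{j^bC}(u)/\la_{Ci^b}(u)=\rho_b(u),\qquad\text{where}\quad
\rho_b(u)=\rho(u)\,\rho(u+\si)\cdots\rho\big(u+(b-1)\si\big).
\end{equation}

\begin{prop}\label{prop:links}
The highest weight is bounded if and only if all $r_i(u)$ are rational and all links of both signs are good.
\end{prop}

\begin{proof}
Let $\la(u)$ be bounded. The case $k=1$ shows that the $r_i(u)$ are rational.
For a link $jCi$ consider the $\si$-words $j^bCi^{N-b}$ with $0\leqslant b\leqslant N$.
By \eqref{move}, the functions $\rho_0=1,\rho_1,\dots,\rho_N$ have a common denominator of degree at most $d$.
Since $N$ is arbitrary, the $\CC[u]$-span of all the $\rho_b$ equals $Z(u)^{-1}\CC[u]$ for a monic polynomial $Z(u)$.
The relation $\rho(u)\rho_b(u+\si)=\rho_{b+1}(u)$ shows that $\rho(u)Z(u)/Z(u+\si)$ is a polynomial.
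Its value at infinity is $1$, so it equals $1$ and the link is good.

Conversely, let $I$ be a $\si$-word of length $k$. Go through the pairs $j>i$ of consecutive elements of $B_\si$
from the largest to the smallest. At each step replace the segment $j^bC$, formed by all letters $c$ with $j\geqslant c>i$
that have not yet been moved past, by $Ci^b$. This segment is preceded only by distinct letters outside $B_\si$, say $a<1'$ of them.
By \eqref{move}, the step divides the series of the word by
\[
Z\big(u+(a+b)\si\big)/Z(u+a\si),
\]
where $Z$ is the polynomial of the link $jCi$. The final word agrees with $p^k$, $p=\min B_\si$, outside its first $1'$ and last
$1'$ positions. So we may take for $g(u)$ the series $g_{1'}(u)$ of \eqref{gN}, multiplied by all the
$Z(u+a\si)$ with $0\leqslant a<1'$ and $Z$ running over the polynomials of the links of sign $\si$.
Its degree is bounded independently of $k$.
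\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The conditions of Theorem~\ref{thm:main} and those of Proposition~\ref{prop:links} both imply that all $r_i(u)$ are rational.
Assuming this, we compare them for the three kinds of links.

\smallskip
{\em Links with $j=i+1$.} For $j<o$ their ratios are the $r_i(u)$, and they are good exactly when \eqref{c1} and \eqref{c2} hold.
By Lemma~\ref{lem:cons}, the ratios for $i>o$ are shifts of these.

\smallskip
{\em Links of sign $-1$ with $i=m+n$ and $j=i'$.} Here $C$ is empty or $\{o\}$. Put $r(u)=r_{m+n}(u)$, so that
$r_o(u)=r(u-1/2)$. The two ratios are $r(u)\,r(u-1/2)$ and its shift by $-1/2$.
A series $r(u)\in1+u^{-1}\CC[[u^{-1}]]$ is determined by this product. So the product equals $Z(u-1)/Z(u)$ if and only if
$r(u)=Z(u-1/2)/Z(u)$. This is condition \eqref{c3}.

\smallskip
{\em Links $oCm$ and $m'C'o$ of sign $+1$.} Here $C\subset\{m+1,\dots,m+n\}$ and $C'=\{c'\mid c\in C\}$.
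Let $\overline C$ be the complement of $C$ in $\{m+1,\dots,m+n\}$. For $m\leqslant t<o$ we have $\ka_t=m+n-t-1/2$, whence
\[
\ka_t+\#\{c\in C\mid c\leqslant t\}=|C|-1/2+\#\{c\in\overline C\mid c>t\}.
\]
By \eqref{ratio} and Lemma~\ref{lem:cons}, the ratio of $m'C'o$ is therefore a shift of the ratio of $o\overline Cm$.
So we only have to show that \eqref{c4} holds if and only if all the links $oCm$ are good.

Neither condition changes when all $\la_i(u)$ are divided by $\la_o(u)$, so let $\la_o(u)=1$.
Either condition implies that $\la_m(u)=Z(u)/Z(u+1)$ for a monic polynomial $Z(u)$: take $C$ empty in one case,
and use \eqref{odd} in the other. The ratio of $oCm$ is then $Z_C(u+1)/Z_C(u)$, where
\begin{equation}\label{ZC}
Z_C(u)=\la_C(u)\,Z(u+|C|).
\end{equation}
A rational function $Y(u)$ with leading coefficient $1$ is determined by $Y(u+1)/Y(u)$.
Hence the link is good exactly when $Z_C(u)$ is a polynomial.

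Define the greatest common divisor of such rational functions by taking the least order of vanishing at each point of $\CC$.
Let $Z_l(u)$ be the greatest common divisor of the $Z_C(u)$ with $C\subset\{m+1,\dots,m+l\}$.
Separating the sets which contain $m+l$, we obtain
\[
Z_0(u)=Z(u),\qquad Z_l(u)=\gcd\big(Z_{l-1}(u),\ \la_{m+l}(u)\,Z_{l-1}(u+1)\big).
\]
We claim that $\la_m^{[l]}(u)=Z_l(u)/Z_l(u+1)$. If this holds for $l-1$, then
\[
\frac{\la_m^{[l-1]}(u)}{\la_{m+l}(u)}=\frac{Z_{l-1}(u)}{\la_{m+l}(u)\,Z_{l-1}(u+1)},
\]
so $A_l(u)=Z_{l-1}(u)/Z_l(u)$, and \eqref{odd} gives the claim for $l$.
Thus \eqref{c4} says that $Z_n(u)$ is a polynomial. This is the case exactly when all the $Z_C(u)$ are polynomials.
Together with Theorem~\ref{thm:crit} and Proposition~\ref{prop:links}, this proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The proof gives a closed form of \eqref{c4}: the $2^n$ functions \eqref{ZC} must be polynomials, and $P_m(u)$ is their
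greatest common divisor. As an illustration, take the $\osp_{5|2}$ example of \cite[Remark~5.1]{mr}, which cannot be
split into admissible linear highest weights. After normalization,
\[
\la_1(u)=\frac{(u-2)(u+1/2)}{u\,(u+3/2)},\qquad
\la_2(u)=\la_3(u)=\frac{(u+2)(u+1/2)}{u\,(u+3/2)},\qquad\la_4(u)=1.
\]
Conditions \eqref{c2} and \eqref{c3} hold with $P_2(u)=1$ and $P_3(u)=u\,(u+3/2)$. For $|C|=0,1,2$ the function $Z_C(u)$ equals
$u+1/2$ times $(u-2)(u-1)$, $(u-1)(u+2)$ and $(u+2)(u+3)$, respectively.
So the module is finite-dimensional, and $P_1(u)=u+1/2$.
\end{remark}

\begin{remark}
The fact that $\ka$ is not an integer was used in Lemmas~\ref{lem:ker} and~\ref{lem:diag}.
The argument as it stands therefore does not cover the type $D$ theorem of \cite{hl}.
\end{remark}

\end{document}
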